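\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Short proofs for the semi-inducibility of two paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a red/blue graph $H$, let $I(H,\beta)$ be the largest limiting density of $H$ in red/blue complete graphs of red density $\beta$. Balogh, Lidick\'y, Mubayi, Pfender and Volec found this function on all of $[0,1]$, together with the extremal structure, for two graphs: the red-blue-red path and the red-red-blue-blue path. We give short, self-contained proofs of both theorems. For the first path, one application of the AM--GM inequality yields the bound and the asymptotic regularity of extremal graphs at once. For the second, a count of two-step walks replaces the flag algebra computation, and the neighborhood of a single vertex gives stability without a removal lemma.
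\end{abstract}

\section{Introduction}

The inducibility problem of Pippenger and Golumbic~\cite{PG} asks how many induced copies of a small graph a large graph can have. In the \emph{semi-inducibility} problem of Basit, Granet, Horsley, K\"undgen and Staden~\cite{BGHKS}, some pairs of the small graph are left unconstrained. Throughout, we call the edges of a host graph red and its non-edges blue.

\begin{definition}
Let $H$ be a graph on $h$ vertices with red and blue edges. For a graph $G$, let $(\#H,G)$ count the injections $V(H)\to V(G)$ that preserve the color of every edge of $H$. For $\beta\in[0,1]$, put
\[
I(H,\beta):=\sup\ \lim_{n\to\infty}\frac{(\#H,G_n)}{n^h}.
\]
The supremum ranges over the sequences $(G_n)$ for which $G_n$ has $n$ vertices, the edge density tends to $\beta$, and the limit exists. A sequence attaining the supremum is \emph{extremal}.
\end{definition}

With no constraint on the density, alternating paths were treated in~\cite{BGHKS} and by Chen, Clemen and Noel~\cite{CCN}, and four-vertex graphs by Bodn\'ar and Pikhurko~\cite{BP} and Deng~\cite{Deng}. The systematic study of $I(H,\beta)$ began with Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite{BLMPV}, and Deng and Hou~\cite{DH} continued it for the four-vertex star. Two theorems of~\cite{BLMPV} determine $I(H,\beta)$ for every $\beta$. We reprove both, including their structural parts.

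The leading theorem of~\cite{BLMPV} answers a question from~\cite{BGHKS}. It concerns the path $AP_4$ whose three edges are red, blue and red, in this order. A sequence $(G_n)$ of density $\beta$ is \emph{asymptotically regular} if, for each $\varepsilon>0$, only $o(n)$ vertices of $G_n$ have degree differing from $\beta n$ by more than $\varepsilon n$.

\begin{theorem}[{\cite[Theorem 1.1]{BLMPV}}]\label{thm:AP}
Let $\beta\in[0,1]$. Then $I(AP_4,\beta)=\beta^2(1-\beta)$, and every extremal sequence is asymptotically regular.
\end{theorem}

The upper bound is equivalent to the inequality of Mulholland and Smith~\cite{MS} and Blakley and Roy~\cite{BR} for walks of length three. In~\cite{BLMPV} that inequality is credited to Nikiforov and is proved by chaining the AM--GM, Cauchy--Schwarz and quadratic mean inequalities, with equality examined in the exact case. There are other short proofs of it: F\"uredi~\cite{Furedi} uses Cauchy--Schwarz and power means, Li and Szegedy~\cite{LS} use Jensen's inequality twice, and a folklore argument uses H\"older's inequality with three factors. Dellamonica et al.~\cite{DHLMNPRS} showed that near equality forces near regularity.

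We borrow from these arguments the device of weighting an edge by negative powers of the degrees of its ends. With the exponent $-1/2$, the sum of the weights completes a square that measures irregularity. Thus one inequality gives both assertions of Theorem~\ref{thm:AP}, and no further convexity step or analysis of equality cases is needed.

The second theorem concerns the path $P_{EENN}$ whose four edges are red, red, blue and blue, in this order. Let $K(k,n)$ be the union of a $k$-clique and $n-k$ isolated vertices. The \emph{edit distance} of two graphs on one vertex set is the number of pairs on which they differ. Put
\[
M(\beta):=\max\bigl\{\beta^{3/2}-\beta^2,\ (1-\beta)^{3/2}-(1-\beta)^2\bigr\}.
\]

\begin{theorem}[{\cite[Theorem 1.4]{BLMPV}}]\label{thm:P}
We have $I(P_{EENN},\beta)=M(\beta)$ for every $\beta\in[0,1]$. Furthermore, for each $\varepsilon>0$ there is an $n_0$ with the following property. If $n>n_0$ and $G$ maximizes $(\#P_{EENN},G)$ among the $n$-vertex graphs with as many edges as $G$, then $G$ is within edit distance $\varepsilon n^2$ of some $K(k,n)$ or its complement.
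\end{theorem}

In~\cite{BLMPV} the density of $G$ is allowed to vary in a short interval. A maximizer over such an interval is also a maximizer for its own number of edges, so that formulation is covered.

The only earlier proof of Theorem~\ref{thm:P} that we know is the one in~\cite{BLMPV}. It uses a flag algebra certificate whose $34$ coefficients are polynomials in $\sqrt\beta$, checked on two ranges of $\beta$. Stability then requires another flag algebra calculation, the induced removal lemma and a classification by forbidden subgraphs. Our proof consists of one counting identity and one estimate valid at every vertex, and it bounds the edit distance explicitly.

We prove Theorem~\ref{thm:AP} in Section~\ref{sec:AP} and Theorem~\ref{thm:P} in Section~\ref{sec:P}. The sections are independent, and neither uses any of the results cited above.

\section{The alternating path $AP_4$}\label{sec:AP}

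Theorem~\ref{thm:AP} follows from a bound valid for all graphs. We write $d_v$ for the degree of $v$ and $u\sim v$ for adjacency.

\begin{theorem}\label{thm:APfinite}
Let $G$ have $n$ vertices and average degree $d$, and put $D:=\sum_v\bigl(\sqrt{d_v}-\sqrt d\,\bigr)^2$. Then
\[
(\#AP_4,G)\le d^2\bigl(n^2-nd-2D\bigr).
\]
\end{theorem}

\begin{proof}
We may assume $d>0$. If $u\sim v$, then
\[
\frac{d_ud_v}{d^2}+2\sqrt{\frac d{d_u}}+2\sqrt{\frac d{d_v}}\ \ge\ 5
\]
by the AM--GM inequality, since the left side is a sum of five positive numbers with product $1$. Add this over the $nd$ ordered pairs of adjacent vertices. Each vertex $v$ occurs $d_v$ times in each position, and $D=2nd-2\sum_v\sqrt{d\,d_v}$, so
\[
\frac1{d^2}\sum_{(u,v):\,u\sim v}d_ud_v\ \ge\ 5nd-4\sum_v\sqrt{d\,d_v}\ =\ nd+2D.
\]
An ordered non-adjacent pair $(u,v)$ is the middle pair of at most $d_ud_v$ labeled copies of $AP_4$. The sum of $d_ud_v$ over all ordered pairs is $n^2d^2$. Hence
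\[
(\#AP_4,G)\ \le\ n^2d^2-\sum_{(u,v):\,u\sim v}d_ud_v\ \le\ d^2\bigl(n^2-nd-2D\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
A sequence of density $\beta$ has $d=(\beta+o(1))n$, so Theorem~\ref{thm:APfinite} gives $I(AP_4,\beta)\le\beta^2(1-\beta)$. Conversely, a $d$-regular graph has at least $n(n-1-d)\,d(d-1)$ labeled copies of $AP_4$. Thus circulant graphs of degree $2\lfloor\beta(n-1)/2\rfloor$ attain the bound asymptotically.

Now take an extremal sequence and fix $\varepsilon>0$. If $\beta>0$, then Theorem~\ref{thm:APfinite} forces $D=o(n^2)$. A vertex with $|d_v-d|>\varepsilon n$ contributes at least $\varepsilon^2n/4$ to $D$, so there are $o(n)$ such vertices. If $\beta=0$, then at most $d/\varepsilon=o(n)$ vertices have degree above $\varepsilon n$.
\end{proof}

\section{The path $P_{EENN}$}\label{sec:P}

Let $G$ have $m$ edges and vertex set $V$ of size $n$. Color $(u,w)\in V\times V$ red if $u\sim w$ and blue otherwise, so that the diagonal is blue. The estimates on the quantities $f,g,s,t,T$ defined below use only the symmetry of this coloring of $V\times V$. We may therefore exchange the colors when proving them.

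Let $p:=2m/n^2$ be the proportion of red pairs, and put $a:=\sqrt{\max\{p,1-p\}}$. Since $q^{3/2}-q^2=q(1-q)\sqrt q/(1+\sqrt q)$, the larger term in $M(p)$ is the one belonging to the more frequent color, and
\begin{equation}\label{eq:M}
M(p)=a^3-a^4=\frac{p(1-p)}{1+1/a}.
\end{equation}

Fix a vertex $v$, and let $xn$ be its red degree. Choose $u,w\in V$ independently and uniformly, and name the probabilities of the four color patterns of the walk $vuw$ as follows.
\begin{center}
\begin{tabular}{c|cc}
 & $uw$ red & $uw$ blue\\ \hline
$vu$ red & $f$ & $s$\\
$vu$ blue & $t$ & $g$
\end{tabular}
\end{center}
The row and column sums are
\begin{equation}\label{eq:sums}
f+s=x,\qquad t+g=1-x,\qquad f+t=p,\qquad s+g=1-p.
\end{equation}
We regard $x,f,g,s,t$ as functions of $v$ and write $\E$ for the average over $v$. Seen from its middle vertex, a copy of $P_{EENN}$ consists of a red two-step walk and a blue two-step walk. Therefore
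\begin{equation}\label{eq:T}
(\#P_{EENN},G)\le Tn^5,\qquad\text{where } T:=\E[fg].
\end{equation}

The key observation is that many alternating walks start at every vertex.

\begin{lemma}\label{lem:local}
At every vertex, $\max\{f,g\}\le a^2$ and $s+t\ge a-a^2$.
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eq:sums}. For the second, exchange the colors if necessary so that $x\ge1/2$. If $x\ge a$, then $s=x-f\ge a-a^2$. Suppose instead that $1/2\le x<a$. For every red neighbor $u$ and blue neighbor $w$ of $v$, exactly one of the walks $vuw$ and $vwu$ uses both colors. Hence $s+t\ge x(1-x)\ge a(1-a)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every graph satisfies $T\le M(p)$.
\end{theorem}

\begin{proof}
Choose $v_1,v_2,v_3,v_4\in V$ independently and uniformly. With probability $p(1-p)$, the pair $v_1v_2$ is red and the pair $v_3v_4$ is blue. Split this event by the color of $v_2v_3$, a standard step that also appears in~\cite{Deng}. Conditioning on $v_3$ in the red case and on $v_2$ in the blue case, and then using~\eqref{eq:sums}, we get
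\[
p(1-p)=\E\bigl[f(1-x)+xg\bigr]=\E\bigl[2fg+ft+gs\bigr].
\]
We may assume $T>0$. Let $\kappa$ be the minimum of $(s+t)/\max\{f,g\}$ over the vertices with $fg>0$. At these vertices $ft+gs=fg\,(t/g+s/f)\ge\kappa fg$, and at the others $ft+gs\ge 0=\kappa fg$. Thus
\begin{equation}\label{eq:kappa}
p(1-p)\ge(2+\kappa)\,T.
\end{equation}
Lemma~\ref{lem:local} gives $\kappa\ge1/a-1$, and~\eqref{eq:M} finishes the proof.
\end{proof}

When $T$ is close to $M(p)$, a vertex attaining $\kappa$ locates the clique.

\begin{theorem}\label{thm:stability}
If $T>0$, then $G$ is within edit distance
\[
\frac{5\,(M(p)-T)}{(1-a)\,T}\;n^2
\]
of some $K(k,n)$ or its complement.
\end{theorem}

\begin{proof}
Both colors occur, so $a<1$. Write $\kappa=1/a-1+\eta$ with $\eta\ge0$. By~\eqref{eq:M}, \eqref{eq:kappa} and $1+1/a\le 1+\sqrt2<5/2$,
\begin{equation}\label{eq:eta}
\eta\le\frac52\cdot\frac{M(p)-T}{T}.
\end{equation}
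Fix a vertex $v$ attaining $\kappa$, and exchange the colors if necessary so that $f\ge g$ at $v$. Then $s+t=\kappa f$. By Lemma~\ref{lem:local} we have $a-a^2\le(1/a-1)f+\eta$, that is, $a^2-f\le a\eta/(1-a)$. Together with $f\le p\le a^2$, this yields
\[
t=p-f\le\frac{a\eta}{1-a}
\qquad\text{and}\qquad
x=f+s\le(1+\kappa)f\le\frac fa+\eta\le\sqrt p+\eta .
\]
In particular, $x^2-p=(x-\sqrt p)(x+\sqrt p)\le2\eta$.

Let $N$ be the red neighborhood of $v$. Exactly $tn^2$ red ordered pairs have their first vertex outside $N$. So at most $2tn^2$ red pairs lie outside $N\times N$, and consequently at most $(x^2-p+2t)n^2$ blue pairs lie inside it. Recoloring all of these makes $N\times N$ the set of red pairs. This turns $G$ into $K(|N|,n)$, or into its complement if the colors were exchanged. The number of unordered pairs of distinct vertices that change color is at most
\[
\frac{x^2-p+4t}{2}\,n^2\le\Bigl(\eta+\frac{2a\eta}{1-a}\Bigr)n^2\le\frac{2\eta}{1-a}\,n^2 .
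\]
Now apply~\eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
As $M$ is continuous, \eqref{eq:T} and Theorem~\ref{thm:upper} give $I(P_{EENN},\beta)\le M(\beta)$.

In $K(k,n)$, a copy of $P_{EENN}$ consists of three clique vertices, then an isolated vertex, then any further vertex. Hence
\[
(\#P_{EENN},K(k,n))=k(k-1)(k-2)(n-k)(n-4).
\]
Reversing the path shows that the complement has the same count. Given $0\le m\le\binom n2$, define $p$ and $a$ as above, and take $K(\lfloor an\rfloor,n)$ if $p\ge1/2$ and its complement otherwise. After changing $O(n)$ pairs we obtain a graph with exactly $m$ edges and at least $M(p)n^5-O(n^4)$ labeled copies of $P_{EENN}$, where the implied constants are absolute. This proves $I(P_{EENN},\beta)=M(\beta)$.

Finally, let $G$ be a maximizer among the graphs with $n$ vertices and $m$ edges. The construction and~\eqref{eq:T} show that $M(p)-T=O(1/n)$. If $\min\{p,1-p\}\le\varepsilon$, then $G$ is within edit distance $\varepsilon n^2$ of $K(n,n)$ or its complement. Otherwise $1-a$ and $M(p)$ are bounded below by positive constants depending only on $\varepsilon$, and so is $T$ for large $n$. Theorem~\ref{thm:stability} then bounds the edit distance by $O_\varepsilon(n)$, which is less than $\varepsilon n^2$ once $n>n_0(\varepsilon)$.
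\end{proof}

The last paragraph also applies when we know only that $M(p)-T=o(1)$. Thus in every extremal sequence, $G_n$ is within edit distance $o(n^2)$ of some $K(k,n)$ or its complement.

\end{document}
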